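# The polynomial-time sample complexity of the high-dimensional mixture linear regression model

Claude

*Autonomous unpublished manuscript*

## Abstract

Guarantees for penalized EM algorithms in high-dimensional mixture linear regression assume an initial value close to the truth. We determine how many observations are needed without this assumption. The model has any fixed number of components, $s$ relevant predictors among $p$, and a Gaussian design with unknown covariance. We define an imbalance $\gamma\ge0$ from the mixing weights and the Gram matrix of the coefficients. A polynomial-time algorithm attains the rate $\sqrt{s\log p/n}$ once $n\gtrsim s\log p\cdot\min\{\gamma^{-2},s\}$. It needs no initial value, no sample splitting and no moments of the error. For every choice of weights and Gram matrix, this sample size is necessary up to logarithms under the partite bipartite planted clique conjecture. For low-degree polynomials its order is necessary unconditionally. The imbalance vanishes exactly when the weighted Gram matrix has a nontrivial equitable partition. Thus order $s\log p$ observations suffice outside an explicit exceptional set, and the requirement is quadratic in $s$ on that set.

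## 1 Introduction

A mixture linear regression with $K\ge2$ components relates a response $Y\in\mathbb R$ to a predictor $X\in\mathbb R^p$ through
$$
Y=X^T\beta_W+\epsilon,\qquad \mathbb P(W=k)=\omega_k,\quad k=1,\dots,K. \tag{1}
$$
Here $X$, the unobserved label $W$ and the error $\epsilon$ are independent. We take $X\sim N(0,\Sigma)$ with $\Sigma$ unknown, regard $K$ as fixed, and suppose that at most $s$ predictors are relevant. With observed labels, the lasso would estimate each $\beta_k$ at the rate $\sqrt{s\log p/n}$ once $n\gtrsim s\log p$. We ask when a polynomial-time method can do the same without labels.

The usual methods are penalized likelihood (Städler et al., 2010) and regularized EM algorithms (Wang et al., 2015; Yi and Caramanis, 2015; Zhang et al., 2020). For $K=2$ and Gaussian errors of known variance, Wang, Zhang and Mai (2023) removed sample splitting from the analysis of EM and obtained the rate $\log n\sqrt{s\log p/n}$. These EM results are local. They assume that the initial error is at most a small fraction of the distance between the components, and leave open whether such a value can be computed from order $s\log p$ observations.

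There is evidence that it sometimes cannot. In the symmetric model, where $K=2$, $\omega_1=\omega_2$ and $\beta_2=-\beta_1$, barriers of order $s^2$ were found by Fan et al. (2018) for statistical queries and by Arpino and Venkataramanan (2023) for low-degree polynomials. Brennan and Bresler (2020) obtained one by reduction, at vanishing signal-to-noise ratio. Arpino and Venkataramanan also treated partially symmetric signals. On the positive side, they recovered the support from order $s\log p$ observations when $K=2$, $\Sigma=I_p$ and every relevant entry of $\omega_1\beta_1+\omega_2\beta_2$ is large. Mazumdar and Pal (2022) have a related result for binary coefficients. General $K$ is handled in polynomial time by Diakonikolas and Kane (2025) and Cao et al. (2026), but with a sample size polynomial in $p$.

This article makes three contributions. The first is a polynomial-time estimator with a global guarantee for every fixed $K$. Let $G=(\beta_k^T\Sigma\beta_l)_{k,l}$, and call $(\omega,G)$ the *configuration*. We define an imbalance $\gamma=\gamma(\omega,G)$ and attain the rate $\sqrt{s\log p/n}$ as soon as $n$ exceeds a constant multiple of
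$$
n^*=s\log p\cdot\min\{\gamma^{-2},s\}. \tag{2}
$$
No condition is placed on the sizes of individual coefficients. The error distribution is unknown and may be as heavy-tailed as the Cauchy.

The second contribution is a description of all configurations with $\gamma=0$. They are those having a nontrivial equitable partition, and they form a Lebesgue null set. For $K\ge3$ they include mixtures with no permutation symmetry.

The third contribution is a pair of lower bounds showing that (2) has the right order for each configuration, including those that approach the exceptional set as $s$ grows. One is a reduction from a planted clique problem at constant signal-to-noise ratio. The other is an unconditional bound for low-degree polynomials, which also captures the factor $\log p$.

Section 2 describes the algorithm. Section 3 gives its guarantee and identifies the exceptional set. Section 4 presents the lower bounds, and Section 5 discusses limitations. All proofs are in the Supplement that follows the references.

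## 2 Estimation

We observe $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$. Write $\langle u,v\rangle=u^T\Sigma v$ and $\|u\|=\langle u,u\rangle^{1/2}$, and let $\|\cdot\|_2$ be the Euclidean norm. Put $\widehat\Sigma=n^{-1}\sum_iX_iX_i^T$ and $\varphi(\theta)=\mathrm Ee^{\mathrm i\theta\epsilon}$.

The lasso of $Y$ on $X$ estimates only the average $\sum_k\omega_k\beta_k$. Transforming the response gives other averages. For $\theta\in(0,1]$ and $u\in\mathbb R^p$, define
$$
R=\exp\{\mathrm i(\theta Y-u^TX/\theta)\},\qquad \Phi(\theta,u)=\mathrm ER,\qquad b(\theta,u)=\Sigma^{-1}\mathrm E(XR).
$$
Condition on $W$ and use $\mathrm E(Xe^{\mathrm iv^TX})=\mathrm i\Sigma v\,e^{-\|v\|^2/2}$. With $\zeta=\varphi(\theta)e^{-\|u\|^2/(2\theta^2)}$, this gives
$$
\begin{aligned}
\Phi(\theta,u)&=\zeta\sum_k\omega_ke^{\langle u,\beta_k\rangle-\theta^2G_{kk}/2},\\
\xi(\theta,u):=-\frac{\mathrm i\,b(\theta,u)}{\theta}+\frac{\Phi(\theta,u)\,u}{\theta^2}&=\zeta\sum_k\omega_ke^{\langle u,\beta_k\rangle-\theta^2G_{kk}/2}\beta_k .
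\end{aligned}\tag{3}
$$
Thus $\xi(\theta,u)$ is an $s$-sparse combination of the $\beta_k$. Its coefficients distinguish components by their lengths and by their inner products with $u$.

We estimate $\Phi$ by the sample mean $\widehat\Phi$ of the $R_i$. We estimate the real part of $b$ by
$$
\mathop{\rm argmin}_{b'\in\mathbb R^p}\ \frac1{2n}\sum_{i=1}^n(\mathrm{Re}\,R_i-X_i^Tb')^2+\lambda\|b'\|_1, \tag{4}
$$
and the imaginary part likewise. To obtain $\widehat\xi(\theta,u)$, substitute these estimates in the definition of $\xi$. Then keep, in each of the real and imaginary parts, the $s$ entries of largest magnitude.

Let $V$ be a subspace with a chosen Euclidean orthonormal basis $v_1,\dots,v_r$, where $r\le K$. For a multi-index $\alpha\in\{0,1,\dots\}^r$, put $u_\alpha=\sum_i\alpha_iv_i$. Let $\Xi(V)$ consist of the real and imaginary parts of
$$
\xi\big(\sqrt{(j+1)/K},\,u_\alpha\big),\qquad j\in\{0,1,\dots\},\quad |\alpha|+j\le K-1,
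$$
and let $\widehat\Xi(V)$ consist of their estimates. The algorithm uses the directions already found to produce new averages, and ends with a low-dimensional moment fit. The constant $M$ is the bound in the conditions of Section 3.2, and $\mathbf e_j$ is the $j$th coordinate vector.

> **Algorithm 1. Iterated Fourier lasso for model (1)**
>
> **Input:** the data, $K$, $s$, $M$, $\lambda=C_\lambda\sqrt{\log p/n}$ and $T=\lceil C_T\log n\rceil$.
>
> **Start:** $\mathcal L_0=\bigcup_{j=1}^p\widehat\Xi(\mathrm{span}\{\mathbf e_j\})$.
>
> **Iterate:** for $t=1,\dots,T$,
> - choose $K$ vectors from $\mathcal L_{t-1}$ in turn, each at the largest Euclidean distance from the span of those already chosen, and let $V_t$ be their span;
> - set $\mathcal L_t=\mathcal L_{t-1}\cup\widehat\Xi(V_t)$.
>
> **Fit:** let $\mathsf V=(v_1,\dots,v_r)$ be the basis of $V_T$. For $|\alpha|\le2K$, set
> $$\widehat m_\alpha=e^{u_\alpha^T\widehat\Sigma u_\alpha/2}\,\mathrm{Re}\{\widehat\Phi(1,u_\alpha)/\widehat\Phi(1,0)\}.$$
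> Find a probability vector $\widehat\pi$ and points $\widehat z_1,\dots,\widehat z_K\in[e^{-M^2},e^{M^2}]^r$ that minimize $\max_\alpha|\sum_k\widehat\pi_k\widehat z_k^{\,\alpha}-\widehat m_\alpha|$ to within $1/n$.
>
> **Output:** $\widehat\beta_k=\mathsf V(\mathsf V^T\widehat\Sigma\mathsf V)^{-1}\log\widehat z_k$, with the logarithm taken entrywise, and $\widehat\omega_k\propto\widehat\pi_k\exp(\widehat\beta_k^T\widehat\Sigma\widehat\beta_k/2)$.

The algorithm solves $O(p+\log n)$ lasso problems, all on the full sample. The final fit has at most $K(K+1)$ unknowns and can be done by grid search. For fixed $K$, the running time is therefore polynomial in $n$ and $p$.

Regression on a transformed response is a familiar device under Gaussian designs. Plan and Vershynin (2016) and Lin et al. (2019) combine it with the lasso, and Zhu and Zeng (2006) and Chen et al. (2020) use Fourier transforms. Finding new directions from known ones goes back at least to Cook and Li (2002). It is the basis of the multi-index theories of Troiani et al. (2024) and Damian et al. (2025), which treat a fixed link and dense coefficients. Chen et al. (2026) treat a single sparse index. Here we need several sparse directions, bounds that are uniform near the exceptional set, and repeated use of the same data.

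## 3 Theory

### 3.1 Preliminary

The letters $c$ and $C$ denote positive constants that depend only on $K$ and $M$ and may change between occurrences. The tuning constants $C_\lambda$ and $C_T$ are sufficiently large constants of this kind. Unless stated otherwise, distances and projections $P_V$ in $\mathbb R^p$ refer to $\langle\cdot,\cdot\rangle$. We put
$$
\eta=\sqrt{s\log p/n},\qquad c_0=1/(4M),\qquad \Gamma v=\sum_k\omega_k\langle v,\beta_k\rangle\beta_k .
$$

For a $K\times K$ matrix $A$ with $0\preceq A\preceq G$, define
$$
d(A)^2=\mathrm{tr}(G-A),\qquad \psi(A)^2=\sum_{k,l}\omega_k\omega_l\,(G-A)_{kl}\,(1+A_{kl}+G_{kk}G_{ll})^{K-1}.
$$
The *imbalance* of the configuration is
$$
\gamma=\inf\{\psi(A)/d(A):\ 0\preceq A\preceq G,\ A\ne G\}. \tag{5}
$$

To interpret it, let $a_1,\dots,a_K\in\mathbb R^K$ have Gram matrix $A$, and let $\delta_1,\dots,\delta_K$ be vectors in any inner product space with Gram matrix $G-A$. Put $x_k=(a_k,G_{kk})\in\mathbb R^{K+1}$. By the multinomial theorem,
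$$
\psi(A)^2=\sum_{|\alpha|\le K-1}\frac{(K-1)!}{\alpha!\,(K-1-|\alpha|)!}\,\Big\|\sum_k\omega_kx_k^\alpha\delta_k\Big\|^2. \tag{6}
$$
A subspace $V$ of dimension at most $K$ gives such a decomposition. Take $a_k$ to be the coordinates of $P_V\beta_k$ in a $\langle\cdot,\cdot\rangle$-orthonormal basis of $V$, padded with zeros, and take $\delta_k=\beta_k-P_V\beta_k$. We then write $d(V)$ and $\psi(V)$.

The number $d(V)$ measures how much of the coefficients lies outside $V$. The number $\psi(V)$ measures how much of this is visible in averages whose weights depend only on $P_V\beta_k$ and $\|\beta_k\|$. So $\gamma$ is small when, for some $V$, the undiscovered parts nearly cancel in all such averages.

### 3.2 Main results

We use the following conditions, for a constant $M\ge2$.

- **(C1)** The eigenvalues of $\Sigma$ lie in $[1/M,M]$.
- **(C2)** The union of the supports of the $\beta_k$ has at most $s$ elements. Moreover $\omega_k\ge1/M$, $\|\beta_k\|\le M$, and $\|\beta_k-\beta_l\|\ge1/M$ for $k\ne l$.
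- **(C3)** $|\varphi(\theta)|\ge1/M$ for $|\theta|\le1$.
- **(C4)** $2\le n\le p^M$.

Condition (C2) allows linearly dependent coefficient vectors. It also allows the separation to be any fixed fraction of the noise level. Condition (C3) only limits the scale of the error. For suitable $M$ it covers Gaussian, Student and Cauchy errors, skewed errors, and $\epsilon=0$. Condition (C4) serves only to bound $\log n$ by a multiple of $\log p$.

The analysis rests on a population lemma and a concentration lemma.

**Lemma 1.** *Assume (C1)–(C3). Let $V$ and $V'$ be subspaces of dimension at most $K$, and suppose that $\mathrm{dist}(\xi,V')\le\rho$ for all $\xi\in\Xi(V)$.*

*(a) If $V'=V$, then $\psi(V)\le C\rho$.*

*(b) If $d(V)\le c_0$, then $d(V')\le C\rho$.*

*(c) If $V=\mathrm{span}\{v\}$ with $\|v\|_2=1$, then $\mathrm{dist}(\Gamma v,V')\le C\rho$.*

**Lemma 2.** *Assume (C1), (C2), (C4) and $n\ge Cs\log p$. With probability at least $1-C/p$,*
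$$
|\widehat\Phi(\theta,u)-\Phi(\theta,u)|+\|\widehat\xi(\theta,u)-\xi(\theta,u)\|_2+|v^T(\widehat\Sigma-\Sigma)v'|\le C\eta
$$
*simultaneously for all $\theta\in\{\sqrt{j/K}:1\le j\le K\}$, all $(K+1)s$-sparse $u$ with $\|u\|_2\le2K$, and all $(K+2)s$-sparse Euclidean unit vectors $v,v'$.*

Because Lemma 2 is uniform in $u$, the same observations can be used in every iteration. A volume argument shows that some $V_t$ contains $\Xi(V_t)$ up to an error $C\eta$. Lemma 1(a) then gives $\gamma\,d(V_t)\le C\eta$. Once $d(V_t)\le c_0$, Lemma 1(b) removes $\gamma$ from the error bound.

**Theorem 1.** *Assume (C1)–(C4) and $n\ge Cn^*$, with $n^*$ as in (2). With probability at least $1-C/p$, the output of Algorithm 1 satisfies, after relabelling,*
$$
\max_k\big(\|\widehat\beta_k-\beta_k\|_2+|\widehat\omega_k-\omega_k|\big)\le C\sqrt{\frac{s\log p}{n}} .
$$
*An exponential-time variant has the same guarantee whenever $n\ge Cs\log p$, whatever the value of $\gamma$.*

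When $p\ge s^{1+c}$, this is the minimax rate for a single sparse regression with Gaussian errors (Raskutti et al., 2011). The algorithm does not use $\gamma$. The imbalance affects the sample size at which the guarantee begins, but not the error afterwards. The last assertion shows that any need for more than order $s\log p$ observations is computational.

For $K=2$, the error $\widehat\beta_k-\beta_k$ is small and $3s$-sparse. The output can therefore serve as the initial value assumed by Wang, Zhang and Mai (2023).

We next determine when $\gamma$ vanishes. Call a partition of $\{1,\dots,K\}$ *equitable* if, whenever $k$ and $l$ lie in the same block,
$$
G_{kk}=G_{ll}\qquad\text{and}\qquad\sum_{j\in I}\omega_jG_{kj}=\sum_{j\in I}\omega_jG_{lj}\quad\text{for every block }I. \tag{7}
$$
This is a weighted form of the notion from graph theory. A partition is *nontrivial* if some block has more than one element.

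**Theorem 2.** *Under (C2), $\gamma=0$ if and only if there is a nontrivial equitable partition. If $K=2$, then*
$$
c\gamma\le|\omega_1-\omega_2|+|G_{11}-G_{22}|\le C\gamma .
$$

The criterion can be checked by colour refinement. Group the components by length, and split blocks according to the sums in (7) until nothing changes. Then $\gamma>0$ exactly when only singletons remain. In particular, order $s\log p$ observations suffice for every fixed configuration in which the lengths $\|\beta_k\|$ are distinct. For $K=2$, unequal weights also suffice.

For an exceptional example, take three vectors of equal length in a plane, forming a scalene triangle with the origin in its interior. Choose the weights so that $\sum_k\omega_k\beta_k=0$. No nontrivial permutation preserves this configuration, yet the partition with one block is equitable.

## 4 Computational lower bounds

### 4.1 Model and hypothesis

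In this section $s\to\infty$ and $p=\lceil s^{\varsigma}\rceil$ for a fixed $\varsigma>2$, on which constants may also depend. The configuration obeys the bounds in (C2) and is otherwise arbitrary. It may vary with $s$. The error is $N(0,\sigma^2)$ with $1/M\le\sigma\le1$, so (C3) holds.

By Lemma S.2 there is a matrix $A$ with $d(A)\ge c_0$ and $\psi(A)\le C\gamma$. Choose $a_k,\delta_k\in\mathbb R^K$ with Gram matrices $A$ and $G-A$. Put $q=\lfloor s/K\rfloor-1$ and $p_1=\lfloor p/K\rfloor-1$. Split $X$ into a block $X^{(0)}\in\mathbb R^K$, blocks $X^{(1)},\dots,X^{(K)}\in\mathbb R^{p_1}$, and fewer than $K$ unused coordinates.

For a $q$-sparse unit vector $h\in\mathbb R^{p_1}$ and $\kappa\ge1$, define an instance $P_{h,\kappa}$ of (1) as follows. The blocks are independent, $X^{(l)}\sim N(0,I+(\kappa-1)hh^T)$ for $l\ge1$, and the other coordinates are independent standard normal. The coefficients are
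$$
\beta_k=\big(a_k,\ \kappa^{-1/2}\delta_{k1}h,\ \dots,\ \kappa^{-1/2}\delta_{kK}h,\ 0\big).
$$
This instance has configuration $(\omega,G)$, at most $s$ relevant predictors, and $I\preceq\Sigma\preceq\kappa I$. Let $Z_l=\kappa^{-1/2}h^TX^{(l)}$ and $O=(X^{(0)},Y)$. Then $Z\sim N(0,I_K)$ and
$$
Y=a_W^TX^{(0)}+\delta_W^TZ+\epsilon . \tag{8}
$$
The law of $(O,Z)$ does not depend on $h$ or $\kappa$.

Our first bound uses the $k$-BPC conjecture of Brennan and Bresler (2020).

**Hypothesis (partite bipartite planted clique).** Consider a bipartite graph with $J$ known groups of $B$ left vertices, and $p_1$ right vertices. Under the null, edges appear independently with probability $1/2$. Under the alternative, one uniformly chosen vertex of each group is also joined to every vertex of a common, uniformly chosen set $S$ of $q$ right vertices. Suppose that $JB$ and $p_1$ are polynomially related, $J=o(B)$ and $q=o(\sqrt{p_1})$. Then the two error probabilities of any randomized polynomial-time test sum to at least $1-o(1)$.

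As is customary in such reductions, real arithmetic and Gaussian sampling have unit cost. The numbers $\omega_k,a_k,\delta_k,\sigma$ are built into the test. If they vary with $s$, the hypothesis is read non-uniformly.

### 4.2 Theoretical analysis

The imbalance enters both lower bounds through one estimate.

**Lemma 3.** *In model (8), $\mathrm E\|\mathrm E(Z\mid O)\|_2^2\le C\gamma^2$.*

**Theorem 3.** *Assume the hypothesis, and let $\kappa=1+\max_kG_{kk}/\sigma^2$. Suppose that*
$$
n\le s\min\{\gamma^{-2},s\}/(\log s)^9 .
$$
*For every polynomial-time estimator, even one that knows $(\omega,G,\sigma)$, there is a sequence of instances $P_{h,\kappa}$ along which*
$$
\mathbb P\big(\max_k\|\widehat\beta_k-\beta_k\|_2\le c\ \text{ for some labelling}\big)\to0 .
$$

Since $\kappa$ is bounded, these instances satisfy (C1)–(C4) after enlarging $M$. Under the hypothesis, Theorems 1 and 3 thus determine the polynomial-time sample complexity of every configuration up to logarithms. They also show that the initial value assumed in the EM literature cannot always be computed from order $s\log p$ observations.

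The next bound needs no hypothesis and has $\Sigma=I_p$. Take $q$ disjoint cells of $\lfloor p_1/q\rfloor$ coordinates in $\{1,\dots,p_1\}$. Let $h$ have one entry $q^{-1/2}$ in each cell, placed uniformly and independently. Let $P$ be the average of $P_{h,1}^{\otimes n}$ over $h$. Under $Q$, the variables $O_1,\dots,O_n$ have the same law as under $P$, and all other predictors are independent standard normal variables, independent of the $O_i$.

**Theorem 4.** *Suppose that $n\gamma^2\le cs\log p$ and $D\le c\log p\cdot\min\{s,\ s^2\log p/n\}$. Let $f\in L^2(Q)$ be a polynomial of degree at most $D$ in the predictors outside $X^{(0)}$, with coefficients depending arbitrarily on $O_1,\dots,O_n$. Then, for large $s$,*
$$
|\mathrm E_Pf-\mathrm E_Qf|\le Cp^{-c}\sqrt{\mathrm{var}_Qf}.
$$

If $n=o(n^*)$, the theorem applies with $D/\log p\to\infty$. This is the usual low-degree criterion for hardness. The testing problem is no harder than estimation. Indeed, an accurate estimate from half of a growing sample yields a unit vector $w$ with $|w^Th|\ge1/2$, as in Section S.4. For some $l$, the covariance of $Y^2$ and $(w^TX^{(l)})^2$ is then $2(w^Th)^2\sum_k\omega_k\delta_{kl}^2\ge c$. It is zero under $Q$, and the other half of the sample detects the difference.

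## 5 Discussion

The sample size needed for efficient estimation of (1) is governed by the imbalance $\gamma$. It has order $s\log p$ at every fixed configuration outside the exceptional set. It grows like $\gamma^{-2}$ near that set, and levels off at $s^2\log p$ when $\gamma\asymp s^{-1/2}$.

Several limitations remain. The constants grow quickly with $K$, and the error bound does not improve as the noise vanishes. The algorithm uses $s$ and $M$, and we have not studied it numerically. Gaussian predictors are essential to (3).

The lower bounds concern the worst instance with a given configuration. Particular instances, such as those with a few large coefficients, can be easier. Theorem 3 is conditional and uses the fact that $\Sigma$ is unknown. For known $\Sigma$ we have only the low-degree evidence of Theorem 4.

# Supplement

## S.1 Auxiliary lemmas

For distinct points $y_1,\dots,y_K$ of a Euclidean space, we use the Lagrange polynomials
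$$
L_k(y)=\prod_{l\ne k}\frac{(y-y_l)^T(y_k-y_l)}{\|y_k-y_l\|_2^2}.
$$
They have degree $K-1$ and satisfy $L_k(y_l)=1\{k=l\}$. Their coefficients are bounded by $C$ when the points are bounded by $C$ and separated by $c$.

**Lemma S.1.** *Let $y_1,\dots,y_K$ be points of norm at most $C$ in dimension at most $K+1$, not necessarily distinct. Let $F$ be smooth near their convex hull $\mathcal H$. For any seminorm $N$ and any vectors $g_1,\dots,g_K$,*
$$
N\Big(\sum_kF(y_k)g_k\Big)\le C\max_{|\alpha|\le K-1}\sup_{\mathcal H}|\partial^\alpha F|\cdot\max_{|\alpha|\le K-1}N\Big(\sum_ky_k^\alpha g_k\Big).
$$

*Proof.* The Kergin interpolant of $F$ is
$$
\sum_{j=0}^{K-1}\int D^jF(t_1y_1+\dots+t_{j+1}y_{j+1})[y-y_1,\dots,y-y_j]\,dt,
$$
where the $j$th integral is over the standard $j$-simplex, of volume $1/j!$. It is a polynomial in $y$ of degree at most $K-1$, and it agrees with $F$ at every $y_k$ (Micchelli, 1980). By the formula, its coefficients are at most $C\max_{|\alpha|\le K-1}\sup_{\mathcal H}|\partial^\alpha F|$. Replace $F$ by this polynomial and apply the triangle inequality. ∎

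**Lemma S.2.** *Under (C2), the following hold.*

*(a) $\gamma\le C$.*

*(b) If $d(A)\le c_0$, then $\|a_k-a_l\|_2\ge1/(2M)$ for $k\ne l$, and $d(A)\le C\psi(A)$.*

*(c) Some $A$ satisfies $d(A)\ge c_0$ and $\psi(A)\le C\gamma$.*

*Proof.* The $x_k$ are bounded, so (6) gives $\psi\le Cd\le C$. This proves (a).

For (b), we have $\|a_k-a_l\|_2^2=\|\beta_k-\beta_l\|^2-\|\delta_k-\delta_l\|^2\ge M^{-2}-2c_0^2$. The Lagrange polynomials of the $a_k$ therefore have bounded coefficients. Hence (6) gives $\omega_k\|\delta_k\|=\|\sum_l\omega_lL_k(a_l)\delta_l\|\le C\psi(A)$.

For (c), note that $d(0)^2=\mathrm{tr}\,G\ge1/(2M^2)>c_0^2$. Let $A$ minimize $\psi$ on the nonempty compact set $\{d\ge c_0\}$. If $d(A')\ge c_0$, then $\psi(A')/d(A')\ge c\psi(A)$. If $0<d(A')<c_0$, then $\psi(A')/d(A')\ge c$ by (b), and $\psi(A)\le C$. Taking the infimum over $A'$ gives $\gamma\ge c\psi(A)$. ∎

**Lemma S.3.** *Suppose that every element of a finite set $\mathcal L$ is within Euclidean distance $\rho$ of a subspace of dimension at most $K$. Select $V$ from $\mathcal L$ as in Algorithm 1. Then every element of $\mathcal L$ is within Euclidean distance $C\rho$ of $V$.*

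*Proof.* This is the standard bound for QR factorization with column pivoting. Make one further selection, obtaining $y_1,\dots,y_{K+1}$ with successive distances $\rho_1\ge\dots\ge\rho_{K+1}$. We must bound $\rho_{K+1}$, and may assume that it is positive.

Gram–Schmidt gives $(y_1,\dots,y_{K+1})=\mathsf Q\,\mathrm{diag}(\rho_j)\,\mathsf N$. Here $\mathsf Q$ has orthonormal columns and $\mathsf N$ is unit upper triangular. The selection rule bounds the entries of $\mathsf N$ by one, so $\|\mathsf N^{-1}\|_2\le C$. The least singular value of $(y_1,\dots,y_{K+1})$ is therefore at least $c\rho_{K+1}$. It is also at most $\sqrt{K+1}\,\rho$, because the matrix is that close to one of rank at most $K$. ∎

## S.2 Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Put $z_{ki}=e^{\langle v_i,\beta_k\rangle}$ and $w_k=e^{-G_{kk}/(2K)}$. The points $(z_k,w_k)$ lie in $[c,C]^{r+1}$. By (3), the vector indexed by $(\alpha,j)$ equals
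$$
\zeta\sum_kz_k^\alpha w_k^j\cdot\omega_kw_k\beta_k,
$$
and $|\zeta|\ge c$ by (C1) and (C3). The sum is real, and one of $|\mathrm{Re}\,\zeta|$ and $|\mathrm{Im}\,\zeta|$ is at least $c$. So the sum is within $C\rho$ of $V'$ whenever $|\alpha|+j\le K-1$.

By (C1), $a_k$ is the image of $\log z_k$ under a linear map of norm at most $C$ that does not depend on $k$. Also $G_{kk}=-2K\log w_k$. Hence, for $|\alpha|\le K-1$, we can write $x_k^\alpha/w_k=F(z_k,w_k)$, where $F$ and its derivatives up to order $K-1$ are bounded on the box. Lemma S.1, with $g_k=\omega_kw_k\beta_k$ and $N=\mathrm{dist}(\cdot,V')$, gives
$$
\mathrm{dist}\Big(\sum_k\omega_kx_k^\alpha\beta_k,\ V'\Big)\le C\rho,\qquad|\alpha|\le K-1. \tag{S.1}
$$

If $V'=V$, the left side equals $\|\sum_k\omega_kx_k^\alpha\delta_k\|$, so (a) follows from (6). If $d(V)\le c_0$, the $a_k$ are separated by Lemma S.2(b). Combining (S.1) with their Lagrange polynomials gives $\mathrm{dist}(\omega_k\beta_k,V')\le C\rho$, which proves (b). Part (c) is the case of (S.1) in which the monomial is the first coordinate of $a_k$, namely $\pm\langle v,\beta_k\rangle/\|v\|$. ∎

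*Proof of Lemma 2.* Put $s_1=(K+2)s$. We may assume that $\eta$ is smaller than any given constant.

*Uniform deviations.* For fixed $(\theta,u,v,v')$, the variables $R$, $(v^TX)R$ and $(v^TX)(v'^TX)$ have sub-exponential norms at most $C$. By Bernstein's inequality, for $C_1\ge1$ their sample means are within $C_1\eta$ of their expectations, except with probability $C\exp(-cC_1s\log p)$. The set of admissible $(u,v,v')$ has a net of mesh $p^{-M-3}$ with at most $\exp(Cs\log p)$ points. For large $C_1$, the bounds hold on the whole net with probability at least $1-C/p$.

By Markov's inequality, $n^{-1}\sum_i\|X_i\|_2^2\le Mp^2$ with probability at least $1-1/p$. On this event, the sample means and the expectations are $Cp^2$-Lipschitz in $(u,v,v')$. By (C4), passing from the net to the whole set adds at most $C/n\le C\eta$. This proves the assertions about $\widehat\Phi$ and $\widehat\Sigma$.

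*The lasso.* We also use Theorem 1 of Raskutti et al. (2010). Under (C1), it gives, with probability at least $1-Ce^{-cn}$,
$$
(\Delta^T\widehat\Sigma\Delta)^{1/2}\ge\tfrac14\|\Delta\|-9\sqrt{M\log p/n}\,\|\Delta\|_1\qquad\text{for all }\Delta\in\mathbb R^p. \tag{S.2}
$$
The rest of the argument is deterministic.

Fix $(\theta,u)$ and let $b=\mathrm{Re}\,b(\theta,u)$. By (3), $b$ is $s_1$-sparse and $\|b\|_2\le C$. Put $g=n^{-1}\sum_iX_i(\mathrm{Re}\,R_i-X_i^Tb)$, whose population version is zero. The uniform bounds give $|v^Tg|\le C\eta$ for every $s_1$-sparse unit vector $v$.

Let $S_1$ be the union of the support of $b$ and the positions of the $s_1$ largest values of $|g_j|$. Then $|S_1|\le2s_1$ and $\|g_{S_1}\|_2\le C\eta$. Outside $S_1$ we have $|g_j|\le C\eta/\sqrt{s_1}\le\lambda/2$, provided $C_\lambda$ is large. Let $\Delta$ be the error of the minimizer in (4). Optimality gives
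$$
\tfrac12\Delta^T\widehat\Sigma\Delta\le g^T\Delta+\lambda\big(\|\Delta_{S_1}\|_1-\|\Delta_{S_1^c}\|_1\big)\le C\eta\|\Delta\|_2-\tfrac\lambda2\|\Delta_{S_1^c}\|_1 .
$$
It follows that $\|\Delta\|_1\le C\sqrt s\|\Delta\|_2$. For small $\eta$, (S.2) then yields $\Delta^T\widehat\Sigma\Delta\ge c\|\Delta\|_2^2$. Hence $\|\Delta\|_2\le C\eta$.

The imaginary part is treated identically. The plug-in estimate of $\xi$ thus has error at most $C\eta$. Keeping its $s$ largest entries at most doubles its distance to an $s$-sparse vector. ∎

## S.3 Proofs of Theorems 1 and 2

*Proof of Theorem 1.* By Lemma S.2(a), $n^*\ge cs\log p$. So we may take $\eta$ smaller than any given constant and work on the event of Lemma 2. Each $V_t$ is spanned by $K$ vectors that are $s$-sparse. The lemma therefore applies to every $u$ used by the algorithm.

Let $\mathcal U$ be the span of the $\beta_k$, and let $r_0=\dim\mathcal U$. Let $\mathcal L_t^*$ be obtained from $\mathcal L_t$ by replacing each $\widehat\Xi(V)$ with $\Xi(V)$. By (3), the elements of $\mathcal L_t^*$ lie in $\mathcal U$ and have norm at most $C$. Lemmas 2 and S.3 give
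$$
\mathrm{dist}(\xi,V_{t'})\le C\eta\qquad\text{for }\xi\in\mathcal L_t^*\text{ and }0\le t<t'\le T. \tag{S.3}
$$
The constant does not depend on $t$ or $t'$.

*Step 1: a nearly invariant subspace.* We use a determinant argument of the kind used for barycentric spanners (Awerbuch and Kleinberg, 2008). Put $\mathcal B_t=\mathcal L_t^*\cup\{x\in\mathcal U:\|x\|\le\eta\}$. Let $D_t$ be the largest volume of a parallelepiped spanned by $r_0$ elements of $\mathcal B_t$. Then
$$
\eta^{r_0}\le D_0\le D_1\le\dots\le D_T\le C .
$$
Since $\eta\ge cn^{-1/2}$ and $C_T$ is large, some $t$ with $1\le t\le T-1$ has $D_t\le2D_{t-1}$. Fix this $t$.

Take $r_0$ elements of $\mathcal B_{t-1}$ that attain $D_{t-1}$. By Cramer's rule, every element of $\Xi(V_t)\subset\mathcal B_t$ is a combination of them with coefficients in $[-2,2]$. Each of them is within $C\eta$ of $V_t$, either by (S.3) or because its norm is at most $\eta$. Lemma 1(a) and (5) now give
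$$
\gamma\,d(V_t)\le\psi(V_t)\le C\eta. \tag{S.4}
$$

*Step 2: a bound free of $\gamma$.* By (S.3) and Lemma 1(c), $\mathrm{dist}(\Gamma\mathbf e_j,V_t)\le C\eta$ for every $j$. Fix $k$ and put $\delta=\beta_k-P_{V_t}\beta_k$. This vector is orthogonal to $V_t$ and is $(K+1)s$-sparse. Writing $\delta(j)$ for its entries, we obtain
$$
\omega_k\|\delta\|^4\le\langle\delta,\Gamma\delta\rangle=\sum_j\delta(j)\langle\delta,\Gamma\mathbf e_j\rangle\le C\eta\|\delta\|_1\|\delta\|\le C\sqrt s\,\eta\|\delta\|^2 .
$$
Consequently,
$$
d(V_t)^2\le C\sqrt s\,\eta. \tag{S.5}
$$

If $n\ge Cn^*$ with $C$ large, then (S.4) or (S.5) gives $d(V_t)\le c_0$. Since $t<T$, (S.3) and Lemma 1(b) imply
$$
d(V_T)\le C\eta. \tag{S.6}
$$

*Step 3: the moment fit.* For the basis of $V_T$, put $z_{ki}=e^{\langle v_i,\beta_k\rangle}$. Define a probability vector by $\pi_k\propto\omega_ke^{-G_{kk}/2}$. Then $\pi_k\ge c$, and the $z_k$ lie in the box searched by the algorithm. They are separated by $c$, by (S.6) and Lemma S.2(b).

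By (3), $|\Phi(1,0)|\ge c$ and
$$
e^{\|u_\alpha\|^2/2}\,\Phi(1,u_\alpha)/\Phi(1,0)=\sum_k\pi_kz_k^\alpha .
$$
Lemma 2 shows that $\widehat m_\alpha$ is within $C\eta$ of this moment. Let $\nu$ and $\widehat\nu$ be the discrete measures given by $(\pi,z)$ and $(\widehat\pi,\widehat z)$. Since $(\pi,z)$ is feasible in the fit, $\nu$ and $\widehat\nu$ agree to within $C\eta$ on every polynomial of degree at most $2K$ with bounded coefficients. We compare them through interpolating polynomials, as in Wu and Yang (2020).

First, separation gives $\prod_k\|z-z_k\|_2^2\ge c\min_k\|z-z_k\|_2^2$. The product has $\nu$-integral zero, so
$$
\int\min_k\|z-z_k\|_2^2\,d\widehat\nu\le C\eta .
$$

Next, let $L_k$ be the Lagrange polynomials of the $z_k$. On the box, $L_k$ differs from the indicator of the Voronoi cell of $z_k$ by at most $C\min_l\|z-z_l\|_2$. Each cell therefore has $\widehat\nu$-mass at least $\pi_k-C\sqrt\eta\ge c$. There are $K$ cells and $K$ atoms, so each cell contains exactly one atom. After relabelling, $\widehat\pi_k\ge c$ and $\|\widehat z_k-z_k\|_2^2\le C\eta$.

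The vector polynomial $L_k(z)^2(z-z_k)$ has degree $2K-1$ and $\nu$-integral zero. By the last bound, its $\widehat\nu$-integral is $\widehat\pi_k(\widehat z_k-z_k)+O(\eta)$. Hence $\|\widehat z_k-z_k\|_2\le C\eta$. Integrating $L_k$ now gives $|\widehat\pi_k-\pi_k|\le C\eta$.

Finally, $P_{V_T}\beta_k=\mathsf V(\mathsf V^T\Sigma\mathsf V)^{-1}\log z_k$, and Lemma 2 gives $\|\mathsf V^T(\widehat\Sigma-\Sigma)\mathsf V\|_2\le C\eta$. With (S.6), this yields $\|\widehat\beta_k-\beta_k\|_2\le C\eta$. It follows that $\widehat\beta_k^T\widehat\Sigma\widehat\beta_k=G_{kk}+O(\eta)$, and so $|\widehat\omega_k-\omega_k|\le C\eta$.

*Step 4: the exponential-time variant.* In the definition of $\mathcal L_0$, replace the coordinate vectors by $1/2$-nets of the unit spheres of all coordinate subspaces of dimension $\min\{(K+1)s,p\}$. Lemma 2 still applies. On each such subspace, the linear functional $v\mapsto\langle\delta,\Gamma v\rangle$ of Step 2 is bounded by $C\eta\|\delta\|$ on the net. Its norm is at most twice that bound. So (S.5) improves to $d(V_t)^2\le C\eta$, and $n\ge Cs\log p$ suffices for the rest of the proof. ∎

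*Proof of Theorem 2.* Suppose that there is a nontrivial equitable partition. Let $V$ be the span of the vectors $\sum_{j\in I}\omega_j\beta_j$, as $I$ ranges over the blocks. If $k$ and $l$ share a block, then $\beta_k-\beta_l\perp V$ and $G_{kk}=G_{ll}$ by (7). So $x_k=x_l$. The choice of $V$ also gives $\sum_{j\in I}\omega_j\delta_j=0$ for every block. Hence $\psi(V)=0$ by (6). For distinct $k,l$ in one block we have $\delta_k-\delta_l=\beta_k-\beta_l\ne0$. Thus $d(V)>0$ and $\gamma=0$.

Conversely, let $\gamma=0$. Lemma S.2(c) gives $A$ with $d(A)>0$ and $\psi(A)=0$. Partition the indices according to the value of $x_k$. By (6) and Lagrange interpolation at the distinct values, $\sum_{j\in I}\omega_j\delta_j=0$ for every block $I$. Some $\delta_k$ is nonzero, so its block is not a singleton. Both $G_{kk}$ and
$$
\sum_{j\in I}\omega_jG_{kj}=a_k^T\sum_{j\in I}\omega_ja_j
$$
depend on $k$ only through $x_k$. The partition is therefore equitable.

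Now let $K=2$, and put $\gamma_2=|\omega_1-\omega_2|+|G_{11}-G_{22}|$ and $\bar\delta=\omega_1\delta_1+\omega_2\delta_2$. Formula (6) becomes
$$
\psi^2=\|\bar\delta\|^2+\|\omega_1(x_1-x_2)\otimes\delta_1+x_2\otimes\bar\delta\|^2. \tag{S.7}
$$
Take $A$ from Lemma S.2(c), and assume by symmetry that $\|\delta_1\|\ge c$. Then (S.7) gives $\|x_1-x_2\|_2\le C\psi$. This bounds $|G_{11}-G_{22}|$ by $C\psi$. Since $\|\delta_k\|^2=G_{kk}-\|a_k\|_2^2$, it also bounds $\big|\|\delta_1\|-\|\delta_2\|\big|$ by $C\psi$. Together with $\big|\omega_1\|\delta_1\|-\omega_2\|\delta_2\|\big|\le\psi$, this gives $\gamma_2\le C\psi\le C\gamma$.

For the reverse inequality, let $V$ be the orthogonal complement of $\beta_1-\beta_2$ within $\mathrm{span}\{\beta_1,\beta_2\}$. Then $a_1=a_2$ and $d(V)\ge c$. Direct calculation gives
$$
2\bar\delta=\Big(\frac{G_{11}-G_{22}}{\|\beta_1-\beta_2\|^2}+\omega_1-\omega_2\Big)(\beta_1-\beta_2).
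$$
By (S.7), $\psi(V)\le C\gamma_2$. Hence $\gamma\le C\gamma_2$. ∎

## S.4 Proofs of Lemma 3 and Theorems 3 and 4

*Proof of Lemma 3.* Put $\tau_k^2=\sigma^2+\|\delta_k\|_2^2$. Gaussian conditioning in (8) gives
$$
Z\mid(O,W=k)\ \sim\ N\Big(\frac{Y-a_k^TX^{(0)}}{\tau_k^2}\,\delta_k,\ \ I-\frac{\delta_k\delta_k^T}{\tau_k^2}\Big). \tag{S.8}
$$
For $x=(a,g)$ near one of the $x_k$, put $\tau^2(x)=\sigma^2+g-\|a\|_2^2$. Let $f_x$ be the density of $(X^{(0)},a^TX^{(0)}+\tau(x)\epsilon')$, where $\epsilon'$ is an independent standard normal variable. For $o=(x^{(0)},y)$, put
$$
F(x;o)=f_x(o)\,(y-a^Tx^{(0)})/\tau^2(x).
$$
The density of $O$ is $\bar f=\sum_k\omega_kf_{x_k}$. By (S.8),
$$
\mathrm E(Z\mid O=o)=\bar f(o)^{-1}\sum_kF(x_k;o)\,\omega_k\delta_k .
$$

Let $\rho>0$ be a small constant. For $\|x-x_k\|_2\le\rho$, the density $f_x$ is centred Gaussian. Its covariance is a polynomial in $x$ and has eigenvalues in $[c,C]$. Hence, for $|\alpha|\le K-1$,
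$$
|\partial_x^\alpha F(x;o)|\le C(1+\|o\|_2)^{2K}e^{C_1\rho\|o\|_2^2}f_{x_k}(o),
$$
where $C_1$ does not depend on $\rho$.

Let $\chi_0$ be a smooth function supported in the open unit ball, with $\chi_0(0)=1$. Put $\chi(x)=1-\prod_k\{1-\chi_0((x-x_k)/\rho)\}$. Then $\chi(x_k)=1$, the derivatives of $\chi$ up to order $K-1$ are bounded, and $\chi$ vanishes outside the $\rho$-balls around the $x_k$. For each $o$, apply Lemma S.1 to $\chi F(\cdot\,;o)$ with $g_k=\omega_k\delta_k$. Using (6) and $\bar f\ge f_{x_k}/M$, we get
$$
\mathrm E\|\mathrm E(Z\mid O)\|_2^2\le C\psi(A)^2\sum_k\int(1+\|o\|_2)^{4K}e^{2C_1\rho\|o\|_2^2}f_{x_k}(o)\,do .
$$
The integrals are bounded when $\rho$ is small enough, and $\psi(A)\le C\gamma$. ∎

*Proof of Theorem 3.* Put
$$
n_0=s\min\{\gamma^{-2},s\},\qquad B=\lfloor\sqrt{n_0}/(\log s)^4\rfloor,\qquad J=\lceil n/B\rceil .
$$
Since $cs\le n_0\le s^2$, the numbers $JB$ and $p_1$ are polynomially related. Also $J\le1+2B/\log s=o(B)$ and $q=o(\sqrt{p_1})$. The hypothesis therefore applies. We turn an estimator into a test for it.

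*Step 1: Gaussian matrices.* We use the rejection kernel of Brennan et al. (2018), which builds on Ma and Wu (2015). For any $N$, this is a randomized map on $\{0,1\}$, computable in time polynomial in $N$. It sends $1$ to $N(\mu_0,1)$ and a fair bit to $N(0,1)$, each within total variation $O(N^{-3})$, where $\mu_0\asymp(\log N)^{-1/2}$.

Apply the kernel to all $N=JBp_1$ edge indicators. Append $K$ independent standard Gaussian matrices of the same size. Combine the $K+1$ matrices entrywise by an orthogonal matrix whose first column has all entries $(K+1)^{-1/2}$.

Up to total variation $o(1)$, this yields $JB\times p_1$ matrices $\mathsf G_0,\dots,\mathsf G_K$ whose entries, given the planted vertices, are independent normal with variance one. Under the alternative, the means are $\mu=\mu_0/\sqrt{K+1}$ on the planted biclique and zero elsewhere. Under the null, all means are zero. Note that $\mu^2q\asymp s/\log s$.

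*Step 2: a Gaussian summand of $Z$.* The covariance in (S.8) is at least $(\sigma^2/\tau_k^2)I\succeq\kappa^{-1}I$. We may therefore define $U\in\mathbb R^K$ by
$$
U\mid(O,W=k)\ \sim\ N\Big(\sqrt\kappa\,\frac{Y-a_k^TX^{(0)}}{\tau_k^2}\,\delta_k,\ \ \kappa\Big(I-\frac{\delta_k\delta_k^T}{\tau_k^2}\Big)-I\Big).
$$
If $Z'\sim N(0,I_K)$ is independent of $(O,U)$, then
$$
(O,\,U+Z')\ \overset{d}{=}\ (O,\,\sqrt\kappa Z). \tag{S.9}
$$
Since $U=\mathrm E(U+Z'\mid U)$, Jensen's inequality shows that the coordinates of $U$ are sub-Gaussian with variance proxy $\kappa$. Lemma 3 gives $\mathrm E\|\mathrm E(U\mid O)\|_2^2\le C\gamma^2$. We can sample $O$ from (8), and we can sample $U$ given $O$ by first drawing $W$ from its posterior. Neither requires $h$.

*Step 3: producing observations.* Do the following independently for each of the $J$ groups. Draw independent copies $O_1,\dots,O_B$ of $O$. For each $i$, draw $U_{i1},\dots,U_{iB}$ conditionally independently from the law of $U$ given $O=O_i$. For $1\le l\le K$, let $\mathsf U_l$ be the $B\times B$ matrix whose $(i,j)$ entry is the $l$th coordinate of $U_{ij}$.

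We claim that, with probability $1-o(1)$, all $JK$ of these matrices satisfy
$$
\|\mathsf U_l\|_2^2\le C\{B^2\gamma^2+B(\log s)^2\}\le Cs/(\log s)^2\le\mu^2q. \tag{S.10}
$$
The last two inequalities hold for large $s$ by the choice of $B$. For the first, note that the rows of $\mathsf U_l$ are independent. The second-moment matrix of a row has diagonal entries at most $\kappa$ and off-diagonal entries in $[0,C\gamma^2]$. Its norm is thus at most $C(1+B\gamma^2)$. By sub-Gaussianity, with probability $1-o(1)$ every row of every matrix has squared norm at most $L=CB\log s$.

We now use the matrix Chernoff inequality (Tropp, 2012). For independent positive semidefinite $B\times B$ matrices of norm at most $L$, whose expected sum has norm at most $m$, it bounds the probability that the sum has norm at least $x\ge em$ by $B(em/x)^{x/L}$. Apply it to the outer products of the rows, replacing a row by zero if its squared norm exceeds $L$. Take $m=CB(1+B\gamma^2)$ and $x=2em+CL\log s$. A union bound proves (S.10).

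If $\|\mathsf U_l\|_2^2>\mu^2q$ for some matrix, the test accepts the null. Otherwise put $\widetilde{\mathsf U}_l=\mathsf U_l/(\mu\sqrt q)$, and let $\mathsf G_l'$ consist of the $B$ rows of $\mathsf G_l$ in the current group. Set
$$
\mathsf X_l=\widetilde{\mathsf U}_l\mathsf G_l'+(I-\widetilde{\mathsf U}_l\widetilde{\mathsf U}_l^T)^{1/2}\mathsf N_l,
$$
where $\mathsf N_l$ is a fresh standard Gaussian $B\times p_1$ matrix. This is the Bernoulli rotation of Brennan and Bresler (2020), applied here with a matrix of posterior draws. Observation $i$ consists of $O_i$, of row $i$ of $\mathsf X_l$ as its block $X^{(l)}$ for each $l$, and of standard normal unused coordinates.

Suppose that the alternative holds. Let $j^*$ be the planted vertex of the group, and let $h=q^{-1/2}1_S$. Conditionally on all the $O_i$ and $U_{ij}$, row $i$ of $\mathsf X_l$ has mean $(U_{ij^*})_l\,h^T$, and all noise entries are independent standard normal. The pairs $(O_i,U_{ij^*})$ are independent copies of $(O,U)$. By (S.9), $O_i$ and the components of the $K$ blocks along $h$ have the joint law of $(O,\sqrt\kappa Z)$. The components orthogonal to $h$ are standard normal and independent of these. Hence, up to total variation $o(1)$, we have produced $JB\ge n$ independent observations from $P_{h,\kappa}$.

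*Step 4: the test.* Run the estimator on $n$ of these observations. Let $w_{kl}$ be block $l$ of $\widehat\beta_k$, scaled to unit length if nonzero. Reject the null if $|g^Tw_{kl}|\ge\mu\sqrt q/4$ for some $1\le k,l\le K$ and some row $g$ of $\mathsf G_0$. The matrix $\mathsf G_0$ was not used in Step 3. The rejection probability under the null is therefore at most $2K^2JBe^{-\mu^2q/32}+o(1)=o(1)$.

Since $d(A)\ge c_0$, some $|\delta_{kl}|$ is at least $c_0/K$. If the estimation error is at most $c_0/(2K\sqrt\kappa)$ under some labelling, then some $w_{kl}$ has $|w_{kl}^Th|\ge1/2$. For a planted row $g$, the variable $g^Tw_{kl}$ is then normal with variance one and mean at least $\mu\sqrt q/2$ in absolute value. The test rejects with conditional probability $1-o(1)$.

The power is thus at least the estimator's success probability, averaged over $S$, minus $o(1)$. By the hypothesis, this average tends to zero. For each $s$, choose a set $S$ whose success probability is at most the average. ∎

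*Proof of Theorem 4.* We use the Hermite expansion of the likelihood ratio as in Damian et al. (2025). The resulting trade-off between $D$ and $n$ parallels that for sparse PCA (Ding et al., 2024).

Let $H_\alpha$ be the orthonormal Hermite polynomials on $\mathbb R^K$. Put
$$
g_\alpha(O)=\mathrm E\{H_\alpha(Z)\mid O\},\qquad\lambda_j=\sum_{|\alpha|=j}\mathrm Eg_\alpha(O)^2,\qquad F(x)=\sum_{j\ge0}\lambda_jx^j .
$$
Then $\lambda_0=1$, $\lambda_1\le C\gamma^2$ by Lemma 3, and $\lambda_j\le K^j$ by Jensen's inequality. Hence
$$
\log F(x)\le C\gamma^2x+2K^2x^2,\qquad0\le x\le1/(2K). \tag{S.11}
$$

Write $Z_i^h=(h^TX_i^{(l)})_{1\le l\le K}$ and define
$$
\Lambda_h=\sum_{|\alpha_1|+\dots+|\alpha_n|\le D}\ \prod_{i=1}^ng_{\alpha_i}(O_i)H_{\alpha_i}(Z_i^h),\qquad\Lambda=\mathrm E_h\Lambda_h .
$$
Expand $f$ in Hermite polynomials of the $Z_i^h$ and of the directions orthogonal to them. This shows that the mean of $f$ under $P_{h,1}^{\otimes n}$ is $\mathrm E_Q(f\Lambda_h)$. Also $\mathrm E_Q\Lambda=1$. By the Cauchy–Schwarz inequality, it suffices to prove $\mathrm E_Q\Lambda^2\le1+Cp^{-c}$.

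Under $Q$ we have $\mathrm E\{H_\alpha(Z_i^h)H_{\alpha'}(Z_i^{h'})\}=1\{\alpha=\alpha'\}(h^Th')^{|\alpha|}$. Let $F_{n,D}$ be the power series $F^n$ truncated at degree $D$. For independent $h$ and $h'$, it follows that
$$
\mathrm E_Q\Lambda^2=\mathrm EF_{n,D}(N/q),\qquad N=q\,h^Th'\sim\mathrm{Binomial}\big(q,\ 1/\lfloor p_1/q\rfloor\big).
$$
Put $\ell=\log(\lfloor p_1/q\rfloor/q)$. Then $\mathbb P(N=j)\le e^{-j\ell}$. Since $\varsigma>2$, we have $\ell\ge c\log p$ for large $s$. Define
$$
N_0=\min\Big\{\frac q{2K},\ \frac{q^2\ell}{16K^2n}\Big\}.
$$
If the constants in the assumptions are small enough, then $Cn\gamma^2/q\le\ell/8$ and $D\le N_0\ell/4$.

For real $0\le j\le N_0$, (S.11) gives $F_{n,D}(j/q)\le F(j/q)^n\le e^{j\ell/4}$. For $j>N_0$, the nonnegativity of the coefficients gives
$$
F_{n,D}(j/q)\le(j/N_0)^DF(N_0/q)^n\le\exp(Dj/N_0+j\ell/4)\le e^{j\ell/2}.
$$
Therefore $\mathrm E_Q\Lambda^2\le1+\sum_{j\ge1}e^{-j\ell/2}\le1+Cp^{-c}$. ∎
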